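# Accretive growth at finite strains: well-posedness under tension, ill-posedness under compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasistatic growth of a hyperelastic solid by deposition of prestressed material on its free surface. The shape and the incompatible reference state are both unknown, strains are finite, and no mollification, viscosity or higher-gradient term is used. We show that solvability is governed by a sign condition, which for isotropic materials is the sign of the deposition stress. If this stress is tensile or zero, the problem is locally well-posed. If it is compressive, however slightly, a generic $C^\infty$ initial shape admits no regular solution on any time interval. Films deposited under tension on a nearly flat substrate exist for all times and flatten exponentially. The proofs reduce the problem to a first-order pseudodifferential equation for the growth surface.

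## 1. Introduction

A wound roll, a tree trunk and a deposited film all grow by the attachment of new layers to a surface that is already deformed. Each layer remembers the configuration in which it was attached, and the body develops residual stress. The linear theory of this process goes back to Brown and Goodman [BG]; see also [ZT]. Finite-strain theories were formulated by Metlov [Me], Truskinovsky and Zurlo [TZ], Sozio and Yavari [SY], and, in Eulerian form, Naghibzadeh, Walkington and Dayal [NWD]. They have been solved in symmetric geometries. Normal modes of a growing half-space, under a different kinetic law, are analyzed in [APRT, APT].

Existence theorems are available for modified problems. Davoli, Nik, Stefanelli and Tomassetti [DNST] prove short-time existence in linear elasticity, with the attachment condition mollified in space and time. Chiesa and Stefanelli [CS1, CS2] reach finite strains by including viscosity, a second-gradient energy and a surrounding medium. The results in [BL, ABD] concern volumetric growth. To our knowledge, it was not known whether the finite-strain accretion problem itself is well-posed.

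We consider this problem in the form given in [NWD], without inertia. The body $\mathcal B(t)\subset\mathbb R^d$ is clamped to a rigid core and has a free surface $\Gamma(t)$, with outer normal $n$ and normal velocity $V$. The elastic distortion $F$ and the velocity $v$ satisfy

$$
\operatorname{div}\sigma(F)+\frac{b(t)}{\det F}=0,\qquad \partial_tF+(v\cdot\nabla)F=(\nabla v)F\qquad\text{in }\mathcal B(t),\tag{1.1}
$$

$$
F=F_*(x,t,n),\qquad V=v\cdot n+\gamma(x,t,n)\qquad\text{on }\Gamma(t).\tag{1.2}
$$

Here $\sigma$ is the Cauchy stress, $b$ is a body force, $\gamma>0$ is the growth rate, and $F_*$ is the state in which material is deposited. The deposition stress $\sigma_*=\sigma(F_*)$ satisfies $\sigma_*n=0$, so that the surface is traction-free. Unstressed attachment is the case $\sigma_*=0$. A dependence of $\gamma$ on the elastic strain or the stress at the surface is included, since these are prescribed by (1.2).

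Our results come from the following mechanism. The layer deposited during a time $dt$ is a membrane with tension $\gamma\sigma_*\,dt$. Hence $v$ solves a linear elasticity problem with surface load $\operatorname{div}_\Gamma(\gamma\sigma_*)$, much as in a viscous drop driven by surface tension [GP]. A ripple with wave vector $\zeta$ then decays at a rate proportional to $\sigma_*\zeta\cdot\zeta/|\zeta|$. Under compression this rate is negative and unbounded. The geometrically linear theory drops the term $v\cdot n$ from (1.2) and does not see the effect.

We prove that this sign governs the nonlinear problem. Theorem 2.4 gives local well-posedness when the decay rate is nonnegative. The strains may be large, and no compatibility between the initial body and the deposited material is required. Theorem 2.5 gives generic nonexistence when the rate is negative, even though the body is elastically stable. Theorem 2.6 gives global existence and asymptotic stability of flat films under tension. We work with regular surfaces and with bodies that form a shell around their core. In contrast to [DNST], we do not continue solutions beyond self-contact.

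There are two main difficulties. The transport equation in (1.1) loses a derivative, which has to be recovered from equilibrium. Moreover, the elastic moduli are a record of the past motion of the surface, and in general they jump at a distance of order $t$ below it. We therefore treat the body as a laminate, in the spirit of [CKV, Do], and use no derivatives of the moduli across the layers. The reduction to a scalar equation follows the idea of paralinearizing the Dirichlet-to-Neumann operator for water waves [AM, ABZ], where the Rayleigh–Taylor condition plays the role of our sign condition [Eb]. Deducing nonexistence from forced regularity is known from vortex sheets [Le].

Section 2 contains the assumptions and the main results. In Section 3 we solve the mechanical problem for a given surface and derive the scalar equation. The three theorems are proved in Sections 4–6, and the elliptic estimates for laminates in Section 7.

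## 2. Setting and main results

### Notation

Let $d\ge2$. Let $M\subset\mathbb R^d$ be a smooth closed connected hypersurface with outer normal $\nu$. We also allow $M=\mathbb T^{d-1}\times\{0\}\subset\mathbb T^{d-1}\times\mathbb R$, with $\nu=e_d$. From now on, $\nabla$ is the tangential gradient on $M$.

Surfaces are graphs $\Gamma=\bar y(M)$, where $\bar y(X)=X+h(X)\nu(X)$ lies in a fixed tubular neighborhood of $M$. The normal $n$ and the area Jacobian $J$ of $\bar y$ are smooth functions of $(X,h,\nabla h)$, and $\nu\cdot n>0$. To $\xi\in T_XM$ we associate the vector $\zeta\perp n$ with $(\nabla\bar y)^\top\zeta=\xi$.

As in [SY], deposited particles are labeled by a point $X\in M$ and their time of attachment $\tau$. The initial body corresponds to $\tau<0$. We set

$$
\Omega(t)=M\times(-1,t),\qquad D\phi=\nabla\phi+\partial_\tau\phi\otimes\nu,\qquad V_t=\{\phi\in H^1(\Omega(t);\mathbb R^d):\phi|_{\tau=-1}=0\}.
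$$

A field $\mathbb A$ of symmetric 4-tensors is *coercive on $V_t$* if $\int_{\Omega(t)}\mathbb AD\phi:D\phi\ge c\|D\phi\|_{L^2}^2$ for some $c>0$ and all $\phi\in V_t$.

Let $\Lambda=(1-\Delta_M)^{1/2}$. Let $\Delta_j=\varphi(2^{-j}\Lambda)$, $j\ge0$, be a Littlewood–Paley decomposition with $\varphi\in C_c^\infty(\frac12,2)$, and put $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. For $f$ on $M$ and $g$ on $\Omega(t)$ we write

$$
f_j=\Delta_jf,\quad |f|_0=\|f\|_{L^2(M)},\quad |f|_k=\sup_j2^{jk}|f_j|_0\ \ (k\ge1),\quad \|g\|_k=\operatorname*{ess\,sup}_\tau|g(\cdot,\tau)|_k .
$$

Thus $|\cdot|_k$ is the norm of $B^k=B^k_{2,\infty}(M)$, and $H^k\subset B^k\subset H^{k-\epsilon}$. The norms $\|\cdot\|_k$ involve no derivative in $\tau$. All indices $k,r,s$ are integers. A large $r=r(d)$ is fixed in Subsection 3.2, and $s\ge s_0:=r+3$.

### 2.1. Assumptions and notion of solution

We assume the following throughout.

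- **(A1)** $W\in C^\infty(GL^+(d))$ is frame-indifferent, so that $\sigma(F)=W'(F)F^\top/\det F$ is symmetric.
- **(A2)** $F_*(x,t,n)\in GL^+(d)$, $\gamma(x,t,n)>0$ and $b(t)$ are smooth, and $\sigma_*=\sigma(F_*)$ satisfies $\sigma_*n=0$.

We put $\Sigma=\gamma\sigma_*$.

The unknowns are the height $h(X,t)$, the position $y(X,\tau,t)$, and the time-independent inelastic distortion $G(X,\tau)$. The elastic distortion is $F=Dy\,G^{-1}$, so the transport equation in (1.1) holds automatically. For a pair $U=(K,G)$ with $F=KG^{-1}$, the Piola stress and the moduli are $P(U)=\sigma(F)\operatorname{cof}K$ and $\mathbb A(U)=\partial_KP(U)$. One has

$$
\mathbb A(U)H:H=\det K\ \mathbb C(F)(HK^{-1}):(HK^{-1}),\qquad \mathbb C(F)H:H:=\frac{W''(F)[HF,HF]}{\det F}.\tag{2.1}
$$

Problem (1.1)–(1.2) reads

$$
\int_{\Omega(t)}P(Dy,G):D\phi=\int_{\Omega(t)}\det G\ b(t)\cdot\phi\qquad\text{for all }\phi\in V_t,\tag{2.2}
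$$

$$
y=\bar y,\qquad Dy\,G^{-1}=F_*(\bar y,t,n),\qquad \partial_\tau y\cdot n=\gamma(\bar y,t,n)\qquad\text{at }\tau=t,\tag{2.3}
$$

$$
\partial_ty=0\quad\text{at }\tau=-1,\qquad (y,G,h)=(y_0,G_0,h_0)\quad\text{at }t=0.\tag{2.4}
$$

The first condition in (2.3) only fixes the labels: the particle deposited at time $\tau$ on the normal line through $X$ is called $(X,\tau)$.

**Definition 2.1** (Data and solutions). A *datum of class $s$* consists of $h_0\in B^s$, a bi-Lipschitz embedding $y_0$ of $\overline{\Omega(0)}$ with $y_0(X,0)=X+h_0\nu$, and a field $G_0$. We require that $U_0=(Dy_0,G_0)$ satisfies $\|U_0\|_{s-1}<\infty$ and (2.2) at $t=0$.

A *solution of class $s$* on $[0,T]$ is a triple $(y,G,h)$ satisfying (2.2)–(2.4), such that $y$ is Lipschitz in $(X,\tau,t)$ and

$$
\operatorname*{ess\,sup}_{t\le T}\big(|h(t)|_s+\|(Dy(t),G)\|_{s-1}+\|D\partial_ty(t)\|_{s-2}\big)<\infty .
$$

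In both cases $\det Dy$ and $\det G$ are bounded below by a positive constant.

Since $Dy$ is Lipschitz in $t$, conditions (2.3) make sense for almost every time of attachment.

For $z\in\mathbb R^d$, which will be the material velocity at the surface, define

$$
\mathcal H=\frac{\gamma+z\cdot n}{\nu\cdot n},\qquad u=\mathcal H\nu-z,\qquad K_*=\nabla\bar y+u\otimes\nu,\qquad U_*(t,h,z)=(K_*,F_*^{-1}K_*).\tag{2.5}
$$

These are smooth functions of $(X,t,h,\nabla h,z)$, affine in $z$. Since $u\cdot n=\gamma$,

$$
\det K_*=\gamma J,\qquad K_*^\top n=\gamma\nu,\qquad K_*^\top\zeta=\xi+(u\cdot\zeta)\nu.\tag{2.6}
$$

Given a datum and a function $z(X,\tau)$, let $U^0[z]$ equal $U_0$ for $\tau<0$ and $U_*(0,h_0,z(\tau))$ for $\tau>0$. This field describes the initial body with a fresh coating.

**Definition 2.2** (Stable datum). A datum is *stable* if $\mathbb A(U^0[0])$ is coercive on $V_t$, uniformly for small $t\ge0$.

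This is the usual positivity of the second variation. It excludes buckling and Biot's surface instability.

We now define the decay rate of ripples. For $0\ne\zeta\perp n$, consider on $H^1(-\infty,0;\mathbb C^d)$ the half-space form

$$
\mathsf h(\psi,\chi)=\int_{-\infty}^0\mathbb C(F_*)(i\psi\otimes\zeta+\psi'\otimes n):\overline{(i\chi\otimes\zeta+\chi'\otimes n)}\,d\rho .
$$

Let $\mathcal I$ be the set of triples $(x,0,n)$, where $x$ is a point of the initial surface and $n$ is its normal. For a stable datum, $\mathsf h$ is coercive for $(x,t,n)$ near $\mathcal I$ (Lemma 3.4). Set $\mathsf Me=\psi(0)$, where $\mathsf h(\psi,\chi)=e\cdot\bar\chi(0)$ for all $\chi$. The matrix $\mathsf M$ is Hermitian, positive definite and homogeneous of degree $-1$ in $\zeta$. The *decay rate* is

$$
\kappa(x,t,n,\zeta)=-\,n\cdot(\operatorname{Re}\mathsf M)\,(\partial_n\Sigma[\zeta])\,\zeta ,\tag{2.7}
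$$

where $\partial_n\Sigma[\zeta]$ is the derivative of $\Sigma$ with respect to $n$ in the direction $\zeta$. It is homogeneous of degree one in $\zeta$ and depends only on $W$, $F_*$ and $\gamma$.

**Proposition 2.3** (Sign of the decay rate). *Let $\mathsf h$ be coercive at $(x,t,n)$ for all $\zeta$. Assume that $W$ is isotropic, or that $\Sigma$ has the form $\alpha(x,t)(I-n\otimes n)$. Then*

$$
\kappa=\gamma\,(n\cdot\mathsf Mn)\ \sigma_*\zeta\cdot\zeta .
$$

*In particular, $\kappa$ has the sign of $\sigma_*\zeta\cdot\zeta$, and $\kappa=0$ for unstressed attachment of any material.*

*Proof.* Differentiating $\Sigma n=0$ and using the symmetry of $\Sigma$ gives

$$
n\cdot(\partial_n\Sigma[\zeta])\zeta=-\gamma\,\sigma_*\zeta\cdot\zeta.\tag{2.8}
$$

In the second case $(\partial_n\Sigma[\zeta])\zeta$ is parallel to $n$, and the claim follows.

Let $W$ be isotropic. Coercivity of $\mathsf h$ implies strong ellipticity of $\mathbb C(F_*)$. If $a_1,a_2$ are principal directions with stretches $\lambda_1\ne\lambda_2$ and stresses $\sigma_1,\sigma_2$, then [Og, Ch. 6]

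$$
0<\mathbb C(F_*)(a_1\otimes a_2):(a_1\otimes a_2)=\lambda_2^2\,\frac{\sigma_1-\sigma_2}{\lambda_1^2-\lambda_2^2}.
$$

Hence $\sigma_*$ and $F_*F_*^\top$ have the same eigenspaces. Thus $Q=2n\otimes n-I$ commutes with $F_*F_*^\top$, and $\mathbb C(F_*)$ is invariant under $H\mapsto QHQ$. It follows that $\mathsf h(Q\bar\psi,Q\bar\chi)=\overline{\mathsf h(\psi,\chi)}$, whence $\mathsf MQ=Q\overline{\mathsf M}$. So $n$ is an eigenvector of the symmetric matrix $\operatorname{Re}\mathsf M$, and (2.8) concludes the proof. ∎

### 2.2. Main results

**Theorem 2.4** (Well-posedness under tension). *Let a stable datum of class $s$ be given. Assume that $\kappa\ge0$ for all $\zeta$ and all $(x,t,n)$ near $\mathcal I$ with $t\ge0$. Then there is a solution of class $s$ on some interval $[0,T]$, with $T$ independent of $s$. It is unique among solutions of class $s_0$, and each $y(\cdot,t)$ is injective.*

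*The same $T$ works for all data sufficiently close to the given one in the norm $|h_0|_{s_0}+\|U_0\|_{s_0-1}$. The difference $\delta$ of two such solutions satisfies*

$$
\sup_{t\le T}\big(|\delta h(t)|_3+\|\delta(Dy(t),G)\|_2\big)\le C\big(|\delta h_0|_3+\|\delta U_0\|_2\big).\tag{2.9}
$$

The next two theorems concern initially unstressed bodies. Assume that $\sigma(I)=0$ and $b(0)=0$. Fix a smooth embedding $y^\circ$ with $y^\circ(X,0)=X$ such that the datum $(y^\circ,Dy^\circ,0)$ is stable, and let $\mathcal I$ refer to this datum. For $h_0$ in a small ball $\mathcal O=\{|h_0|_{s_0}<\varepsilon_0\}$, the formulas

$$
y_0=y^\circ+(1+\tau)h_0\nu,\qquad G_0=Dy_0\tag{2.10}
$$

define a stable unstressed datum.

**Theorem 2.5** (Nonexistence under compression). *The following hold for $\varepsilon_0$ small enough.*

1. *Let $\kappa<0$ at some point of $\mathcal I$, for some $\zeta$. Then, for every $s\geq s_0$, the set of $h_0\in\mathcal O\cap H^s$ for which a solution of class $s$ exists on some time interval is meagre in $H^s(M)$.*
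2. *Let $\kappa<0$ on $\mathcal I$ for all $\zeta\neq0$. Then the set of $h_0\in\mathcal O\cap C^\infty$ for which a solution of class $s_0$ exists on some time interval is meagre in $C^\infty(M)$.*

**Theorem 2.6** (Global growth of films under tension). *Let $M=\mathbb T^{d-1}$, $y^\circ(X,\tau)=(X,\tau)$ and $b=0$. Let $W$ be isotropic, let $F_*$ and $\gamma$ depend on $n$ only, and let $\sigma_*(e_d)$ be positive definite on $e_d^\perp$. Assume that, for the flat datum, $\mathbb A(U^0[0])$ is coercive on $V_t$ uniformly for all $t\ge0$.*

*If $|h_0|_s$ is small, the datum (2.10) has a unique solution of class $s$ on every interval $[0,T]$. For some $\mu>0$ and $h_\infty\in\mathbb R$,*

$$
|h(t)-\gamma(e_d)t-h_\infty|_s+\|D\partial_ty(t)\|_{s-2}\le Ce^{-\mu t}|h_0|_s,
$$

$$
|F(\cdot,\tau,t)-F_*(e_d)|_{s-2}\le Ce^{-\mu\tau}|h_0|_s\qquad(0<\tau<t).
$$

Let us check the hypotheses in examples. Extend $y_0$ to $\tau>0$ by $X+(h_0+\tau\gamma/(\nu\cdot n))\nu$, with $\gamma$ and $n$ evaluated at time zero. The gradient of this extension is the first component of $U^0[0]$, up to $O(t)$. The images of $\Omega(t)$ converge in $C^1$ as $t\to0$, so they have a uniform Korn constant. By (2.1), a datum is therefore stable if

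$$
\mathbb C(F)H:H\ge c|\operatorname{sym}H|^2-c'|H|^2
$$

at the initial values of $F$ and $F_*$, with $c'/c$ small. This covers small strains for every material with $\sigma(I)=0$ and a positive definite linear elasticity tensor.

It also covers large strains. For the neo-Hookean energy $W=\frac12|F|^2-\log\det F$ one computes

$$
\sigma=\frac{FF^\top-I}{\det F},\qquad \mathbb C(F)H:H=\operatorname{tr}(H\sigma H^\top)+\frac{2|\operatorname{sym}H|^2}{\det F}.
$$

Let material be deposited on an unstressed body with in-plane stretch $\lambda$, that is, $F_*=\lambda(I-n\otimes n)+n\otimes n$. Then Theorem 2.4 applies for **every** $\lambda\ge1$, while both parts of Theorem 2.5 apply for every $\lambda<1$ close to $1$. By Korn's inequality in the periodic half-space, Theorem 2.6 applies for every $\lambda>1$.

## 3. The equilibrium problem for a given surface

### 3.1. Incremental formulation

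We use the classical incremental form of accretion; see [TZ, Section IV]. We set it up so that equilibrium holds even when $h$ does not obey the growth law.

Let $U_0$ come from a datum, and let $h(t)$ and $v(t)\in V_t$ be given, with $|h|_{r+2}$ and $\|Dv\|_r$ bounded. Put $z(t)=v(\cdot,t,t)$, so that

$$
|z(t)|_{k+1}\le C(1+t)\|Dv(t)\|_k.\tag{3.1}
$$

Let $(K_\sharp,G)$ equal $U_0$ for $\tau<0$ and $U_*(\tau,h(\tau),z(\tau))$ for $\tau>0$. With $\tau^+=\max(\tau,0)$, define

$$
K(\tau,t)=K_\sharp(\tau)+\int_{\tau^+}^tDv(\tau,t')\,dt',\qquad U=(K,G),\qquad Y(\tau,t)=\int_{\tau^+}^tv(\tau,t')\,dt'.\tag{3.2}
$$

Then $Y(t)\in V_t$, and differentiation of $Y$ gives

$$
K=\tilde K+DY,\qquad \tilde K:=K_\sharp+1_{\{\tau>0\}}\,z(\tau)\otimes\nu.\tag{3.3}
$$

The *incremental equation* is

$$
\int_{\Omega(t)}\mathbb A(U(t))Dv(t):D\phi=\int_{\Omega(t)}\det G\ \dot b\cdot\phi+\int_M\mathfrak t\cdot\phi(\cdot,t)\qquad\text{for all }\phi\in V_t,\tag{3.4}
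$$

where $\mathfrak t=J(\operatorname{div}_\Gamma\Sigma+\gamma b/\det F_*)$.

**Lemma 3.1.** *Equation (3.4) holds for a.e. $t$ if and only if (2.2), with $K$ in place of $Dy$, holds for all $t$. Solutions of (2.2)–(2.4) correspond, through $v=\partial_ty$ and $K=Dy$, to solutions of (3.4) coupled with*

$$
\dot h=\mathcal H(X,t,h,\nabla h,z),\qquad h(0)=h_0.\tag{3.5}
$$

*Proof.* By (2.6) and $\sigma_*n=0$, we have $P(U_*):D\phi=J\,\Sigma:\nabla_\Gamma\phi$. Its integral over $M$ equals $-\int_MJ\operatorname{div}_\Gamma\Sigma\cdot\phi$. Moreover, $\det G=\gamma J/\det F_*$ at $\tau=t$. Hence, for a fixed smooth $\phi$, (3.4) is the time derivative of (2.2). As (2.2) holds at $t=0$, the first claim follows.

The conditions on $y$ in (2.4) and the first condition in (2.3) say that $y=y_0+Y$ for $\tau<0$ and $y=\bar y(\tau)+Y$ for $\tau>0$. Consequently, $Dy=\nabla\bar y+(\dot h\nu-z)\otimes\nu$ at $\tau=t$. The third condition in (2.3) is then (3.5), and it gives $Dy=K$. The second condition is the definition of $G$. ∎

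We can write $\mathfrak t=\mathcal Th+\mathfrak t_0$, where $\mathcal T$ is a second-order operator, and both $\mathfrak t_0$ and the coefficients of $\mathcal T$ are smooth functions of $(X,t,h,\nabla h)$. Since $(\nabla\bar y)^\top n=0$, the linearization of $h\mapsto n$ has principal symbol $-i(\nu\cdot n)\zeta$. The symbol of $\nabla_\Gamma$ is $i\zeta$. Thus the principal symbol of $\mathcal T$ is the real vector

$$
\mathsf q=J(\nu\cdot n)\,(\partial_n\Sigma[\zeta])\zeta.\tag{3.6}
$$

### 3.2. Linear estimates

We recall some standard facts. For each real $m$, the family $2^{jm}\Delta_j$ is bounded among pseudodifferential operators of order $m$ [Ta, Ch. XII]. If $Z$ is a first-order differential operator with smooth coefficients, it follows that

$$
\|[\Delta_j,Z]f\|_{H^m}\le C2^{j(m-k)}|f|_k\qquad(k\ge0).\tag{3.7}
$$

Bony's paraproduct and paralinearization theorems [Bo], [BCD, Ch. 2], applied in charts, give for $r>d+2$

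$$
|af|_k\le C\big(|a|_r|f|_k+\{|a|_k|f|_r\}\big),\quad 2^{jk}|[\Delta_j,a]f|_0\le C\big(|a|_r|f|_{k-1}+\{|a|_k|f|_r\}\big)\quad(k\ge1),\tag{3.8}
$$

$$
|\Phi(\cdot,f)|_k+2^{j(k+1)}\big|\Delta_j\Phi(\cdot,f)-\partial_f\Phi(\cdot,f)f_j\big|_0\le C(|f|_r)(1+|f|_k)\quad(k\ge r).\tag{3.9}
$$

Here $\Phi$ is smooth and $f$ ranges in a compact subset of its domain. **A term in braces is omitted when the index of its first factor is at most $r$.**

Fix a left quantization $\operatorname{Op}$ by means of a finite atlas. Let $S^m$ denote the symbols which satisfy the usual bounds of order $m$ with up to $r-d$ derivatives in $X$. We use Sobolev boundedness, composition modulo lower order, and the sharp Gårding inequality [Hö, §18.1], the first two also for symbols with values in a Hilbert space. All orders and Sobolev exponents involved lie in $[-3,3]$. The number of derivatives needed thus depends only on $d$, and we fix $r=r(d)$ accordingly.

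The sharp Gårding inequality has the following consequence. Let $p\in S^1$ and $|\alpha|\le C2^j$, and suppose that $\operatorname{Re}p\ge\alpha$ for $2^{j-4}\le\langle\xi\rangle\le2^{j+4}$. If the $\Lambda$-spectrum of $f$ lies in $[2^{j-2},2^{j+2}]$, then

$$
\operatorname{Re}(\operatorname{Op}(p)f,f)\ge(\alpha-C)|f|_0^2.\tag{3.10}
$$

To see this, apply the inequality to $p-\alpha$ multiplied by a cutoff to that annulus. The rest of $p-\alpha$ acts boundedly on $f$, by the composition rule.

The next two propositions are proved in Section 7. In both, $t$ ranges in a bounded interval, $\mathbb A$ is coercive on $V_t$, and $a(w,\phi)=\int_{\Omega(t)}\mathbb ADw:D\phi$. Constants depend on $\mathbb A$ only through $\|\mathbb A\|_r$ and the coercivity constant.

**Proposition 3.2** (Estimates for laminates). *If $w\in V_t$ satisfies $a(w,\phi)=\int g:D\phi$ for all $\phi\in V_t$, then*

$$
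\|w\|_1\le C\|g\|_0,\qquad \|Dw\|_k\le C\big(\|g\|_k+\{\|\mathbb A\|_k\|g\|_r\}\big)\quad(k\ge1).
$$

A surface load $\mathfrak t$ and a body force $f$ are covered by taking $g=(\mathfrak t+\int_\tau^tf)\otimes\nu$.

For $\xi\in T_XM$ and $\psi,\chi\in H^1(-1,t;\mathbb C^d)$ vanishing at $-1$, put

$$
\mathsf a(\psi,\chi)=\int_{-1}^t\mathbb A(X,\tau)(i\psi\otimes\xi+\psi'\otimes\nu):\overline{(i\chi\otimes\xi+\chi'\otimes\nu)}\,d\tau,\qquad \|\psi\|_\xi^2=\int_{-1}^t|\psi'|^2+|\xi|^2|\psi|^2 .
$$

Note that $|\psi(t)|\le|\xi|^{-1/2}\|\psi\|_\xi$. When $\mathsf a$ is coercive, set $\mathsf Ne=\psi(t)$, where $\mathsf a(\psi,\chi)=e\cdot\bar\chi(t)$ for all $\chi$.

**Proposition 3.3** (Boundary values).

1. *For $|\xi|\ge C$ one has $\mathsf a(\psi,\psi)\ge c\|\psi\|_\xi^2$. After a cutoff at low frequencies, $\mathsf N$ is bounded in $S^{-1}$.*
2. *Let $\mathcal T$ be a second-order operator with coefficients bounded in $B^r$ and principal symbol $\mathsf q$. Let $w\in V_t$ satisfy $a(w,\phi)=\int g:D\phi+\int_M\mathfrak t\cdot\phi(\cdot,t)$ for all $\phi\in V_t$. Suppose that, for some $k\ge3$ and some function $\eta$,*

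$$
|\eta|_k+\|g\|_{k-1}+\|Dw\|_{k-2}+\{\|\mathbb A\|_{k-1}\|Dw\|_r\}+\sup_j2^{j(k-1)}|\mathfrak t_j-\mathcal T\eta_j|_0\le E.
$$

*Then $|w_j(\cdot,t)-\operatorname{Op}(\mathsf N\mathsf q)\eta_j|_0\le C2^{-jk}E$.*

### 3.3. The velocity

The moduli of a new layer depend on the unknown $z$, whose time regularity we do not control. However, $z$ only shears the labels, and the shear can be removed exactly.

Freeze all arguments of $U_*$ except $z=z(\tau)$. Let $\mathsf a^\infty$ be the form $\mathsf a$ on the half-line $(-\infty,t)$, with coefficients $\mathbb A(U_*)$. By (2.6),

$$
(i\psi\otimes\xi+\psi'\otimes\nu)K_*^{-1}=i\psi\otimes\zeta+\gamma^{-1}\big(\psi'-i(u\cdot\zeta)\psi\big)\otimes n .
$$

Together with (2.1), this gives

$$
\mathsf a^\infty(\psi,\chi)=J\,\mathsf h(\psi_1,\chi_1),\qquad\text{where }(\psi,\chi)(\tau)=e^{i\int_t^\tau u\cdot\zeta}\,(\psi_1,\chi_1)(\gamma(\tau-t)).\tag{3.11}
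$$

**Lemma 3.4.** *Let $\|z\|_r,\|z'\|_r\le R$. If $\mathbb A(U^0[z'])$ is uniformly coercive on $V_t$ for small $t$, so is $\mathbb A(U^0[z])$. The constant and the range of $t$ depend on $z$ only through $R$. For a stable datum, $\mathsf h$ is coercive near $\mathcal I$.*

*Proof.* The vectors $u$ associated with $z$ and $z'$ differ by $(\nabla\bar y)\beta$, where $\beta(\cdot,\tau)$ is a tangent field on $M$, bounded in $C^2$. Set $\beta=0$ for $\tau<0$. The first components of the two fields satisfy $K[z]=K[z'](I+\beta\otimes\nu)$, while $F$ and $\det K$ coincide.

Let $\Psi_\tau$ be the flow of $\beta$ with $\Psi_0=\mathrm{id}$, and let $\Psi(X,\tau)=(\Psi_\tau(X),\tau)$. This map preserves $\Omega(t)$ and has Jacobian $1+O(t)$. For $\phi=\tilde\phi\circ\Psi$ we have

$$
D\phi=(D\tilde\phi\circ\Psi)\,(I+\beta\otimes\nu+O(t)).
$$

All fields are Lipschitz in $X$. By (2.1), the quadratic forms of $\mathbb A(U^0[z])$ at $\phi$ and of $\mathbb A(U^0[z'])$ at $\tilde\phi$ therefore differ by $O(t)\|D\tilde\phi\|_{L^2}^2$. This proves the first claim.

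For the second, fix a small $t>0$ and apply Proposition 3.3(1) to $\mathbb A(U^0[0])$. If $\psi_1(\rho)=\psi_2(|\xi|\rho)$ with $\psi_2$ compactly supported in $(-\infty,0]$, then the function $\psi$ in (3.11) is supported in $\tau>0$ for large $|\xi|$. By scaling and density, $\mathsf h$ is coercive on $\mathcal I$. Coercivity is an open condition. ∎

Fix now a stable *reference datum* $(U_0^{\rm ref},h_0^{\rm ref})$ of class $s_0$, and let $U^0[z]$ refer to it. We call $(U_0,h,v)$ an *$(R,\varepsilon)$-history* on $[0,T]$ if

$$
T\le\varepsilon,\qquad \|U_0-U_0^{\rm ref}\|_{r+1}\le\varepsilon,\qquad \sup_t|h(t)-h_0^{\rm ref}|_{r+2}\le\varepsilon,\tag{3.12}
$$

and $\sup_t\|Dv(t)\|_r\le R$. We do not require that $h(0)=h_0$. By (3.2),

$$
\|U(t)-U^0[z]\|_r\le C(R)\varepsilon.\tag{3.13}
$$

We always take $\varepsilon$ small, depending on $R$. By Lemma 3.4, $\mathbb A(U(t))$ is then uniformly coercive. Since $U^0[z]$ is affine in $z$, the same holds along the segment joining the fields $U$ of two histories.

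**Lemma 3.5** (Equilibrium, given the surface). *There is $R_0$ such that, for $\varepsilon$ small and $(U_0,h)$ satisfying (3.12), equation (3.4) has exactly one solution with $\sup_t\|Dv\|_r\le R_0$. For any $R$, two $(R,\varepsilon)$-histories solving (3.4) satisfy*

$$
\sup_{t'\le t}\|D\delta v(t')\|_{L^2}\le C\mathcal E(t),\qquad \mathcal E(t):=\|\delta U_0\|_2+\sup_{t'\le t}|\delta h(t')|_3.\tag{3.14}
$$

*Proof.* Given a history, let $v^+$ solve the linear problem (3.4), with $U$ computed from $v$. Proposition 3.2 gives $\|Dv^+\|_r\le C(R)$. For two histories, (3.2) and the trace inequality yield

$$
\|D\delta v^+(t)\|_{L^2}\le C\big(\|\delta U(t)\|_{L^2}+|\delta h(t)|_3\big)\le C\mathcal E(t)+CT^{1/2}\sup_{t'\le t}\|D\delta v(t')\|_{L^2}.\tag{3.15}
$$

The factor $T^{1/2}$ appears because $z$ enters $U$ only in the layer $0<\tau<t$. This implies (3.14) and uniqueness.

Let $v^{\rm ref}$ solve (3.4) at $t=0$ for the reference datum, and let $z^{\rm ref}$ be its trace. Consider the set of $v$ such that

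$$
\|Dv(t)\|_r\le R_0,\qquad |z(t)-z^{\rm ref}|_r\le1\qquad\text{for a.e. }t.
$$

It is complete for the norm $\sup_t\|Dv\|_{L^2}$. By the second constraint, Lemma 3.4 and (3.13), the bound on $\|\mathbb A(U)\|_r$ and the coercivity constant are independent of $R_0$ once $\varepsilon$ is small. So $\|Dv^+\|_r\le C$ with $C$ independent of $R_0$, and we take $R_0\geq C$ large enough for the set to be nonempty.

Extend $v^{\rm ref}$ by $z^{\rm ref}$ for $\tau>0$. By (3.13) and $|\phi(\cdot,t)-\phi(\cdot,0)|_0\le t^{1/2}\|D\phi\|_{L^2}$, it satisfies the equation for $v^+$ up to an error $C\varepsilon^{1/2}\|D\phi\|_{L^2}$. Thus $|z^+-z^{\rm ref}|_0\le C\varepsilon^{1/2}$, while $|z^+-z^{\rm ref}|_{r+1}\le C$ by (3.1). Interpolation gives $|z^+-z^{\rm ref}|_r\le1$ for small $\varepsilon$. The set is therefore invariant, and $v\mapsto v^+$ is a contraction by (3.15). ∎

### 3.4. The equation for the surface

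Put $E_s(t)=1+\|U_0\|_{s-1}+\sup_{t'\le t}|h(t')|_s$.

**Proposition 3.6** (Reduction). *Consider $(R,\varepsilon)$-histories which solve (3.4) and satisfy $|\dot h|_r\le R'$. The following hold for a.e. $t$, with constants depending on $R$, $R'$ and $s$, and with $\varepsilon$ independent of $s$.*

1. *There is a symbol $p(t)$, bounded in $S^1$, such that*

$$
|\operatorname{Re}p(t,X,\xi)-\kappa(\bar y,t,n,\zeta)|\le C\big(1+|\xi|e^{-ct|\xi|}\big),\tag{3.16}
$$

$$
\|U(t)\|_{s-1}+\|Dv(t)\|_{s-2}+\sup_j2^{js}|\Delta_j\mathcal H+\operatorname{Op}(p)h_j|_0\le CE_s(t).\tag{3.17}
$$

2. *For two such histories, there is a symbol $p(t)$, bounded in $S^1$ and satisfying (3.16) along the first history, such that*

$$
\|\delta U(t)\|_2+\|D\delta v(t)\|_1+\sup_j2^{3j}|\Delta_j\delta\mathcal H+\operatorname{Op}(p)\delta h_j|_0\le C\mathcal E(t).\tag{3.18}
$$

*Proof.* **Step 1: recovery of the lost derivative.** We show by induction that

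$$
\|U(t)\|_k+\|Dv(t)\|_k\le CE_{k+2}(t)\qquad(r\le k\le s-2).
$$

For $k=r$ this holds by assumption. If it holds for $k$, then (3.1) and (3.9) give $\|(\tilde K,G)\|_{k+1}\le CE_{k+2}$.

Let $Z$ be a smooth tangent field on $M$. By Lemma 3.1, $U(t)$ is in equilibrium. Test the equilibrium equation with $Z^*\phi$, and use (3.3) in the form

$$
ZP(U)=\mathbb A(U)\big(DZY+[Z,D]Y+Z\tilde K\big)+\partial_GP(U)\,ZG.
$$

We obtain $\int\mathbb A(U)DZY:D\phi=\int g:D\phi$, where $\|g\|_k\le CE_{k+2}$ and $\|g\|_r\le C$. Proposition 3.2 bounds $\|DZY\|_k$. Taking finitely many fields $Z$ that span $TM$, we find

$$
\|U(t)\|_{k+1}\le CE_{k+2}(t).
$$

If $k<s-2$, Proposition 3.2 applied to (3.4) now gives $\|Dv\|_{k+1}\le CE_{k+3}$. This closes the induction and bounds the first two terms in (3.17).

**Step 2: the symbol.** Applying (3.9) to $(h,\nabla h,\nabla^2h)$ and using (3.7), we get

$$
|\mathfrak t_j-\mathcal Th_j|_0\le C2^{-j(s-1)}E_s.
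$$

By Step 1 and Proposition 3.3 with $k=s$, it follows that $|z_j-\operatorname{Op}(\mathsf N\mathsf q)h_j|_0\le C2^{-js}E_s$. Applying (3.9) to $(h,\nabla h,z)$ gives

$$
|\Delta_j\mathcal H-\partial_{\nabla h}\mathcal H\cdot\nabla h_j-\ell\cdot z_j|_0\le C2^{-js}E_s,\qquad \ell=\frac n{\nu\cdot n}.
$$

Hence (3.17) holds with $p=-i\,\partial_{\nabla h}\mathcal H\cdot\xi-\ell\cdot\mathsf N\mathsf q$.

**Step 3: the real part.** Fix $(X,t)$, a large $\xi$ and a unit vector $e$. Put $U^\infty(\tau)=U_*(t,h(t),z(\tau))$ on $(-\infty,t)$, with $z=0$ for $\tau<0$. By (3.2) and the bound on $\dot h$,

$$
|U(\tau,t)-U^\infty(\tau)|\le C\big(t-\tau+1_{\{\tau<0\}}\big).
$$

Let $\psi^\infty$ solve $\mathsf a^\infty(\psi^\infty,\chi)=e\cdot\bar\chi(t)$ for all $\chi$. By (3.11), this is a coercive problem with constant coefficients. Therefore

$$
\psi^\infty(t)=J^{-1}\mathsf Me,\qquad |\xi||\psi^\infty|+|\partial_\tau\psi^\infty|\le Ce^{-c|\xi|(t-\tau)}.
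$$

Extending $\chi$ by zero for $\tau<-1$, we deduce

$$
\big|\mathsf a(\psi^\infty-\psi^\infty(-1),\chi)-e\cdot\bar\chi(t)\big|\le C\big(|\xi|^{-3/2}+|\xi|^{-1/2}e^{-ct|\xi|}\big)\|\chi\|_\xi .
$$

Coercivity and the trace bound give $|\mathsf N-J^{-1}\mathsf M|\le C(|\xi|^{-2}+|\xi|^{-1}e^{-ct|\xi|})$. With (3.6) and (2.7), this proves (3.16).

**Step 4: differences.** Subtract the two equations (3.4), and keep the moduli of the first history on the left. Then $\delta v$ solves a problem with surface load $\delta\mathfrak t$ and with $\|g\|_k\le C\|\delta U\|_k$ for $k=1,2$. By Proposition 3.2 and (3.2), with suprema over $[0,t]$,

$$
\|D\delta v\|_1\le C\big(\mathcal E+\sup|\delta z|_1+T\sup\|D\delta v\|_1\big).
$$

By (3.14) and (3.1), $|\delta z|_1^2\le C|\delta z|_0|\delta z|_2\le C\mathcal E\|D\delta v\|_1$. Hence

$$
\|D\delta v\|_1+|\delta z|_2+\|\delta(\tilde K,G)\|_2\le C\mathcal E .
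$$

Next, subtract the two equilibrium equations and use (3.3). The function $\delta Y$ solves a problem with $\|g\|_2\le C\mathcal E$, whose moduli are the average of $\mathbb A$ over the segment joining the two fields $U$. These moduli are coercive, so $\|\delta K\|_2\le C\mathcal E$.

Finally, $|\delta\mathfrak t-\mathcal T\delta h|_2\le C\mathcal E$ and $|[\Delta_j,\mathcal T]\delta h|_0\le C2^{-2j}\mathcal E$. Thus Proposition 3.3 applies to $\delta v$ with $k=3$ and $\eta=\delta h$. Moreover,

$$
\delta\mathcal H=\ell\cdot\delta z+a_1\cdot\nabla\delta h+a_0\,\delta h,
$$

with real coefficients bounded in $B^r$. By (3.7) and (3.8), we obtain (3.18) with $p=-ia_1\cdot\xi-\ell\cdot\mathsf N\mathsf q$. ∎

The last term in (3.16) is the effect of the interface between the initial body and the new material. It has the same order as $\kappa$, but it acts only briefly. At frequency $2^j$, the right-hand side of (3.16) is bounded by

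$$
\beta_j(t)=C\big(1+2^je^{-ct2^j}\big),\qquad\text{and}\qquad \sup_j\int_0^1\beta_j\,dt<\infty.\tag{3.19}
$$

## 4. Growth under tension: Proof of Theorem 2.4

Take the given datum as reference. Choose $\varepsilon$ so small that $\kappa\ge0$ along all histories under consideration. By (3.10) and (3.16), the symbols in Proposition 3.6 satisfy

$$
\operatorname{Re}(\operatorname{Op}(p)f_j,f_j)\ge-\beta_j(t)|f_j|_0^2.\tag{4.1}
$$

**Existence.** Consider a datum within $\varepsilon/4$ of the reference in the norm of the theorem. Let $\Pi_\lambda$ be the spectral projector onto $\{\Lambda\le\lambda\}$. For large $\lambda$ we have $|\Pi_\lambda h_0-h_0^{\rm ref}|_{r+2}\le\varepsilon/2$. We solve

$$
\dot h=\Pi_\lambda\mathcal H(X,t,h,\nabla h,z),\qquad h(0)=\Pi_\lambda h_0,
$$

where $z$ is determined by $h$ through Lemma 3.5. By (3.14), the right-hand side at time $t$ is a Lipschitz function of $h|_{[0,t]}$ with values in a finite-dimensional space. Picard iteration gives a solution for as long as (3.12) holds, and $|\dot h|_r\le C(R_0)$.

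The projector $\Pi_\lambda$ is self-adjoint, commutes with $\Delta_j$, and fixes $h_j$. Hence (3.17) and (4.1) give

$$
\frac12\frac d{dt}|h_j|_0^2=(\Delta_j\mathcal H,h_j)\le\beta_j|h_j|_0^2+C2^{-js}E_s|h_j|_0 .
$$

By (3.19), $E_s(t)\le CE_s(0)+C\int_0^tE_s$. Thus $E_s(t)\le CE_s(0)$, uniformly in $\lambda$.

For $s=s_0$, this bound and (3.17) control $|\dot h|_{r+2}$. So (3.12) persists up to a time $T>0$ independent of $\lambda$, $s$ and the datum. A subsequence of the heights converges in $C([0,T];B^3)$, and the velocities converge by (3.14). The limit solves (3.4)–(3.5) and inherits the bounds on $h$, $U$ and $Dv$. By Lemma 3.1, it is a solution of class $s$.

The map $y(\cdot,t)$ is Lipschitz, with Jacobian bounded below. For small $T$, it agrees on the boundary with an embedding onto a Lipschitz domain, because $\Gamma(t)$ is $C^1$-close to $\Gamma(0)$. It is therefore injective, by the degree argument of [Ba, Theorem 2].

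**Stability and uniqueness.** For two solutions which are $(R,\varepsilon)$-histories, the same computation with (3.18) gives $\mathcal E(t)\le C\mathcal E(0)$. Using (3.18) once more, we obtain (2.9).

Any two solutions of class $s_0$ with the same stable datum are $(R,\varepsilon)$-histories on a short interval, if that datum is the reference and $R$ is large. Hence they coincide for a short time.

Suppose that a solution agrees with the one constructed above up to a time $t_1<T$. Their common state at $t_1$ serves as a datum on $\Omega(t_1)$, since the thickness of the initial body plays no role. For $t>t_1$, the field $U(t)$ of the constructed solution differs by $O(t-t_1)$ in $L^\infty$ from the field $U^0[z]$ of this new datum. As $\mathbb A(U(t))$ is uniformly coercive, Lemma 3.4 shows that the new datum is stable. The solutions therefore agree beyond $t_1$, which proves uniqueness. ∎

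## 5. Growth under compression: Proof of Theorem 2.5

We first record a backward estimate. Let $p(t)$ be bounded in $S^1$, with

$$
-\operatorname{Re}p\ge c|\xi|-C(1+|\xi|e^{-ct|\xi|}).\tag{5.1}
$$

Let $f(t)$ have spectrum in $[2^{j-2},2^{j+2}]$, and put $g=\dot f+\operatorname{Op}(p)f$. By (3.10), $\frac d{dt}|f|_0\ge(c2^j-\beta_j)|f|_0-|g|_0$. By (3.19), for some $c_0>0$,

$$
|f(t)|_0\le Ce^{-c_02^j(T-t)}|f(T)|_0+C\int_t^Te^{-c_02^j(t'-t)}|g(t')|_0\,dt'.\tag{5.2}
$$

**Part 1.** For small $\varepsilon_0$, there is a nonempty open cone in $TM\setminus0$ on which $\kappa\le-c|\xi|$ at $t=0$, for every $h_0\in\mathcal O$. Choose symbols $\chi,\chi_1$ with values in $[0,1]$, supported in this cone and homogeneous of degree zero for $|\xi|\ge1$. We require that $\chi=1$ on some ray and that $\chi_1=1$ near $\operatorname{supp}\chi$.

Suppose that a solution of class $s$ exists, and take its datum as reference. On a short interval $[0,T]$, Proposition 3.6 applies, and $\tilde p=\chi_1p-(1-\chi_1)\langle\xi\rangle$ satisfies (5.1). Put $f=\tilde\Delta_j\operatorname{Op}(\chi)h_j$. The operator

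$$
\tilde\Delta_j\operatorname{Op}(\chi)\operatorname{Op}(p)-\operatorname{Op}(\tilde p)\tilde\Delta_j\operatorname{Op}(\chi)
$$

is bounded on $L^2$, uniformly in $j$ and $t$. Hence (3.17) gives $|\dot f+\operatorname{Op}(\tilde p)f|_0\le C2^{-js}$, and (5.2) gives $|f(0)|_0\le C2^{-j(s+1)}$. Since also $|[\Delta_j,\operatorname{Op}(\chi)]h_0|_0\le C2^{-j(s+1)}$, we conclude that

$$
\operatorname{Op}(\chi)h_0\in B^{s+1}.
$$

Testing on wave packets shows that $\operatorname{Op}(\chi)$ is not bounded from $H^s$ to $B^{s+1}$. The closed, convex, symmetric sets $\{h_0\in H^s:|\operatorname{Op}(\chi)h_0|_{s+1}\le m\}$, $m\in\mathbb N$, thus have empty interior. Their union is meagre.

**Part 2.** Here we must exclude an arbitrarily large loss of derivatives. Choose $\varepsilon_0$ so that $\kappa\le-c|\xi|$ everywhere at $t=0$, for all $h_0\in\mathcal O$. Let $\mathcal F_m$ be the set of $h_0\in\mathcal O\cap C^\infty$ having a solution of class $s_0$ on $[0,1/m]$ with $\|Dv\|_r+|\dot h|_{r+2}\le m$. It suffices to show that each $\mathcal F_m$ is nowhere dense.

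Assume that $\mathcal F_m$ is dense in a nonempty open subset of $C^\infty(M)$. Pick $h_0^1\in\mathcal F_m$ in this subset, and use it as reference. Let $\Lambda\phi_\lambda=\lambda\phi_\lambda$, with $|\phi_\lambda|_0=1$ and $\lambda\to\infty$. For some $N>s_0$, the function $h_0^1+\lambda^{-N}\phi_\lambda$ lies in the open subset for all large $\lambda$. Choose $h_0^2\in\mathcal F_m$ with

$$
|h_0^2-h_0^1-\lambda^{-N}\phi_\lambda|_{s_0}\le\lambda^{-N}.
$$

For large $\lambda$, the two solutions are $(m,\varepsilon)$-histories on an interval $[0,T]$ independent of $\lambda$, and the symbol in (3.18) satisfies (5.1). Put $\eta=h^2-h^1$ and $A_j(t)=2^{3j}|\eta_j(t)|_0$. Then

$$
|\eta(t)|_3\le2\varepsilon,\qquad |\eta(0)|_3\ge\lambda^{1-N},\qquad A_j(0)\le\lambda^{-N}\quad\text{if }2^j<\lambda/2.
$$

Define

$$
\mathcal M(\mu)=\max_{0\le t\le T}e^{-\mu t}|\eta(t)|_3\ \ge\lambda^{1-N},
$$

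and let $\lambda^{1/4}\le\mu\le\lambda^{1/2}$. By (2.10), $\|\delta U_0\|_2\le C|\eta(0)|_3$. Therefore $\mathcal E(t)\le Ce^{\mu t}\mathcal M(\mu)$.

If $c_02^j\ge2\mu$, we integrate backward in time. By (3.18) and (5.2),

$$
e^{-\mu t}A_j(t)\le Ce^{-\mu T}+C\mu^{-1}\mathcal M(\mu)\le C\mu^{-1}\mathcal M(\mu).
$$

If $c_02^j<2\mu$, we integrate forward. By (3.18), $\dot A_j\le C_1\mu A_j+C\mathcal E$ with some $C_1\ge2$, and $A_j(0)\le\mathcal M(\mu)/\lambda$. The two cases together give

$$
|\eta(t)|_3\le C\mu^{-1}e^{C_1\mu t}\mathcal M(\mu)\qquad(0\le t\le T).
$$

At a time $t_\mu$ where the maximum defining $\mathcal M(\mu)$ is attained, this forces $e^{C_1\mu t_\mu}\ge\mu/C$. Consequently,

$$
\mathcal M(\mu/2)\ge e^{\mu t_\mu/2}\mathcal M(\mu)\ge\lambda^{c_1}\mathcal M(\mu),
$$

with $c_1>0$ independent of $\lambda$. Start from $\mu=\lambda^{1/2}$ and iterate $L=\lfloor\frac14\log_2\lambda\rfloor$ times. We obtain $2\varepsilon\ge\lambda^{1-N+c_1L}$, which is false for large $\lambda$. ∎

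## 6. Global growth of films: Proof of Theorem 2.6

Put $\gamma_0=\gamma(e_d)$. The flat solution is $h=\gamma_0t$, $v=0$, $U=U^\flat:=U^0[0]$. The moduli $\mathbb A^\flat=\mathbb A(U^\flat)$ depend only on the sign of $\tau$. Denote the mean over $M$ by $\langle\cdot\rangle$, and put $\eta=h-\langle h\rangle$. The equations involve $h$ only through $\nabla\eta$, and

$$
\mathcal H=\gamma(n)\sqrt{1+|\nabla\eta|^2}+z\cdot e_d-z\cdot\nabla\eta=\gamma_0+a_1\cdot\nabla\eta+z\cdot e_d+f .
$$

Here $a_1$ is a constant vector and $f$ vanishes to second order in $(\nabla\eta,z)$. Let $\mathcal T^\flat$ be the operator $\mathcal T$ of the flat surface. Then (3.4) and the mean-free part of (3.5) become

$$
\int_{\Omega(t)}\mathbb A^\flat Dv:D\phi=\int_M\mathcal T^\flat\eta\cdot\phi(\cdot,t)+\int_{\Omega(t)}g:D\phi,\qquad \dot\eta=a_1\cdot\nabla\eta+z\cdot e_d+f-\langle z\cdot e_d+f\rangle,\tag{6.1}
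$$

with $g=(\mathbb A^\flat-\mathbb A(U))Dv+(\mathfrak t-\mathcal T^\flat\eta)\otimes e_d$.

**Step 1: the linear problem.** Regard $f$ and $g$ as given. For $\mathbb A^\flat$, the gradient estimate of Proposition 3.2 is uniform in $t\ge0$; see the end of its proof.

For every nonzero lattice frequency $\xi$, testing with plane waves shows that $\mathsf a$ is coercive. The matrix $\mathsf N$, without cutoff, is the exact Fourier multiplier that maps a surface load to the surface velocity. The moduli $\mathbb A^\flat$ have the symmetry $H\mapsto QHQ$ from the proof of Proposition 2.3, so $e_d$ is an eigenvector of $\operatorname{Re}\mathsf N$. Moreover,

$$
e_d\cdot\mathsf Ne_d=\sup_\psi\frac{|\psi(t)\cdot e_d|^2}{\mathsf a(\psi,\psi)}\ge\frac c{|\xi|},
$$

as one sees by taking $\psi=(1-|\xi|(t-\tau))^+e_d$. By (2.8), the multiplier $p=-ia_1\cdot\xi-e_d\cdot\mathsf N\mathsf q$ thus satisfies $\operatorname{Re}p\ge c|\xi|$ for all $t\ge0$.

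System (6.1) gives $|\dot\eta+\operatorname{Op}(p)\eta|_{s-1}\le C(|f|_{s-1}+\|g\|_{s-2})$. By Duhamel's formula,

$$
|\eta_j(t)|_0\le e^{-c2^jt}|\eta_j(0)|_0+C2^{-j(s-1)}\int_0^te^{-c2^j(t-t')}\big(|f|_{s-1}+\|g\|_{s-2}\big)\,dt'.
$$

Take $\mu=c/2$ and set $\mathcal N(\eta,v)=\sup_{t\ge0}e^{\mu t}(|\eta|_s+\|Dv\|_{s-2})$. The solution of the linear problem satisfies

$$
\mathcal N(\eta,v)\le C|h_0|_s+C\sup_{t\ge0}e^{\mu t}\big(|f|_{s-1}+\|g\|_{s-2}\big).\tag{6.2}
$$

**Step 2: the nonlinear problem.** The function $(1+t)e^{-\mu t}$ is bounded and $e^{-\mu t}$ is integrable. By (3.1) and (3.2), on a small ball $\{\mathcal N\le\rho\}$ we have

$$
|z(t)|_{s-1}+\|U(t)-U^\flat\|_{s-2}\le C(\rho+|h_0|_s)\qquad\text{for all }t\geq0.
$$

In these norms, $z$ and $U$ are Lipschitz functions of $(\eta,v)$, uniformly in $t$. Hence $(f,g)$ vanishes at $(\eta,v)=0$ and has Lipschitz constant $C(\rho+|h_0|_s)$ in the norms of (6.2). For small $|h_0|_s$, the contraction principle gives a solution of (6.1) with $\mathcal N\le C|h_0|_s$.

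The mean of $h$ is recovered from

$$
\frac d{dt}\langle h\rangle-\gamma_0=\langle z\cdot e_d+f\rangle=O\big((1+t)e^{-\mu t}|h_0|_s\big).
$$

After decreasing $\mu$, this gives the first decay estimate. The second follows from

$$
F(\tau,t)=F_*(n(\tau))+\Big(\int_\tau^tDv\,dt'\Big)G^{-1}.
$$

The moduli $\mathbb A(U(t))$ are uniformly coercive. Step 1 of Proposition 3.6 therefore bounds $\|U\|_{s-1}$ on bounded time intervals, so the solution is of class $s$. Finally, $\kappa>0$ for $n$ near $e_d$, and uniqueness follows as in Section 4. ∎

## 7. Elliptic estimates for laminates

### Proof of Proposition 3.2

In this proof we regard $D\phi$ as the pair $(\nabla\phi,\partial_\tau\phi)$, and we let $\mathbb A$ and $g$ act on such pairs. This changes the norms only by constants. Write $S=\mathbb ADw-g=(S',S'')$. Testing the equation with $\Delta_j\phi$ gives

$$
S_j=\mathbb ADw_j-g^{(j)},\qquad \int S_j:D\phi=\int f^{(j)}\cdot\phi,\tag{7.1}
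$$

where

$$
g^{(j)}=g_j-[\Delta_j,\mathbb A]Dw-\mathbb A[\Delta_j,D]w,\qquad f^{(j)}=[\Delta_j,\nabla]^*S'.
$$

**Step 1: a weighted estimate.** We use an exponential weight of Agmon type. Fix $\tau_0\in[-1,t]$, and put

$$
\omega=e^{-\vartheta2^j|\tau-\tau_0|},\qquad m_j=\|\omega g^{(j)}\|_{L^2}+2^{-j}\|\omega f^{(j)}\|_{L^2}.
$$

Spectral localization and Poincaré's inequality in $\tau$ give $2^j\|\omega w_j\|_{L^2}\le C\|D(\omega w_j)\|_{L^2}$. Since $\mathbb A$ is symmetric,

$$
a(\omega w_j,\omega w_j)\le a(w_j,\omega^2w_j)+C\vartheta^24^j\|\omega w_j\|_{L^2}^2.
$$

Fix $\vartheta$ small and take $\phi=\omega^2w_j$ in (7.1). Coercivity yields

$$
2^j\|\omega w_j\|_{L^2}+\|\omega Dw_j\|_{L^2}+\|\omega S_j\|_{L^2}\le Cm_j .
$$

By (7.1), $\partial_\tau S''_j=\nabla^*S'_j-f^{(j)}$ and $S''_j(t)=0$. Hence $\|\omega\partial_\tau S_j''\|_{L^2}\le C2^jm_j$.

A function $\psi$ that vanishes at one end of $(-1,t)$ satisfies $|\psi(\tau_0)|_0^2\le2\|\psi\|_{L^2}\|\partial_\tau\psi\|_{L^2}$. Applying this to $\omega w_j$ and $\omega S_j''$, we obtain

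$$
2^j|w_j(\tau_0)|_0+|S_j''(\tau_0)|_0\le C2^{j/2}m_j.\tag{7.2}
$$

**Step 2: low regularity.** The energy estimate gives $\|Dw\|_{L^2}+\|S\|_{L^2}\le C\|g\|_0$. By (3.7), (3.8) and $\|\omega\|_{L^2(\mathbb R)}\le C2^{-j/2}$,

$$
2^{j/2}m_j\le C\big(\|g_j\|_0+2^{-j/2}\|g\|_0\big).
$$

Thus (7.2) gives $\|w\|_1\le C\|g\|_0$. Summing over $j$ also gives $\|\nabla w\|_0+\|S''\|_0\le C\|g\|_1$.

Coercivity implies the Legendre–Hadamard condition. The block of $\mathbb A$ that maps $\partial_\tau w$ to $S''$ is therefore uniformly positive definite. So $\partial_\tau w$ is a linear combination of $S''$, $\nabla w$ and $g$, with coefficients that are smooth functions of $\mathbb A$. In particular, $\|Dw\|_0\le C\|g\|_1$.

**Step 3: induction.** For $k\ge1$, estimates (3.7) and (3.8) give

$$
\|g^{(j)}\|_0+2^{-j}\|f^{(j)}\|_0+\|\Lambda^{-1}f^{(j)}\|_0\le C2^{-jk}\big(\|g\|_k+\|Dw\|_{k-1}+\{\|\mathbb A\|_k\|Dw\|_r\}\big).\tag{7.3}
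$$

The right-hand side also bounds $2^{j/2}m_j$. Hence (7.2) controls $\|\nabla w\|_k$ and $\|S''\|_k$, and then $\|\partial_\tau w\|_k$ is controlled as in Step 2. Induction on $k$ completes the proof.

Suppose finally that $M$ is a flat torus and $\mathbb A$ is independent of $X$. Then all commutators vanish. For the mean-free part of $w$, Poincaré's inequality on $M$ replaces the one in $\tau$. For the mean, the equation reduces to $\langle S''\rangle=0$. In this case $\|Dw\|_k\le C\|g\|_k$, with $C$ independent of $t\ge0$. ∎

### Proof of Proposition 3.3

**Step 1: the symbol.** In a chart centered at $X$, test the coercivity of $a$ with $\psi(\tau)e^{ix\cdot\xi}\theta(|\xi|^{1/2}x)$, where $\theta$ is a fixed bump function. The coefficients are Lipschitz in $X$, so

$$
\mathsf a(\psi,\psi)\ge(c-C|\xi|^{-1/2})\|\psi\|_\xi^2.
$$

For large $|\xi|$, let $\mathsf E(X,\xi,\cdot)e$ be the solution of $\mathsf a(\psi,\chi)=e\cdot\bar\chi(t)$. We have

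$$
|\partial_X^\alpha\partial_\xi^\beta\mathsf a(\psi,\chi)|\le C|\xi|^{-|\beta|}\|\psi\|_\xi\|\chi\|_\xi .
$$

Differentiating the equation therefore gives $\|\partial_X^\alpha\partial_\xi^\beta\mathsf E\|_\xi\le C|\xi|^{-1/2-|\beta|}$. After a cutoff at low frequencies, $\mathsf N=\mathsf E|_{\tau=t}$ is thus bounded in $S^{-1}$. This proves part 1.

**Step 2: a parametrix.** For a surface load $f$ on $M$, let $Nf$ be the trace at $\tau=t$ of the solution of $a(w,\phi)=\int_Mf\cdot\phi(\cdot,t)$. We claim that

$$
\|(N-\operatorname{Op}(\mathsf N))f\|_{H^{1/2}}\le C\|f\|_{H^{-3/2}}.\tag{7.4}
$$

Put $\tilde w=\operatorname{Op}(\mathsf E)f$ and $\mathsf S=\mathbb A(i\mathsf E\otimes\xi+\partial_\tau\mathsf E\otimes\nu)$. As symbols with values in $L^2(-1,t)$, $\mathsf E$ has order $-3/2$ and $\mathsf S$ has order $-1/2$. The composition rule gives

$$
\|\mathbb AD\tilde w-\operatorname{Op}(\mathsf S)f\|_{L^2}+\|\nabla^*\operatorname{Op}(\mathsf S)f-\operatorname{Op}(-i\mathsf S\xi)f\|_{L^2_\tau H^{-1}}\le C\|f\|_{H^{-3/2}}.
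$$

The equation defining $\mathsf E$, tested with $\bar\chi=\phi(X,\cdot)$, shows that

$$
\int_{\Omega(t)}\operatorname{Op}(-i\mathsf S\xi)f\cdot\phi+\operatorname{Op}(\mathsf S\nu)f\cdot\partial_\tau\phi=\int_M(f-\mathcal Rf)\cdot\phi(\cdot,t),
$$

where the smoothing operator $\mathcal R$ comes from the cutoff. Thus $|a(w-\tilde w,\phi)|\le C\|f\|_{H^{-3/2}}\|\phi\|_{H^1}$. Coercivity and the trace theorem give (7.4).

**Step 3: conclusion.** Let $w$ be as in part 2. As in (7.1),

$$
a(w_j,\phi)=\int_M\mathcal T\eta_j\cdot\phi(\cdot,t)+\Big[\int_M(\mathfrak t_j-\mathcal T\eta_j)\cdot\phi(\cdot,t)+\int_{\Omega(t)}g^{(j)}:D\phi+f^{(j)}\cdot\phi\Big].
$$

Write $f^{(j)}=(1-\Delta_M)\Lambda^{-2}f^{(j)}$ and integrate by parts once. By the hypothesis and by (7.3) with $k-1$ in place of $k$, the bracket then has the form $\int\hat g:D\phi$ with $\|\hat g\|_0\le C2^{-j(k-1)}E$. The first estimate of Proposition 3.2 gives

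$$
|w_j(\cdot,t)-N\mathcal T\eta_j|_1\le C2^{-j(k-1)}E .
$$

By (7.4) and the composition rule, $N\mathcal T-\operatorname{Op}(\mathsf N\mathsf q)$ is bounded on $H^{1/2}$. Applying $\tilde\Delta_j$, which fixes $w_j$, we find

$$
|w_j(\cdot,t)-\tilde\Delta_j\operatorname{Op}(\mathsf N\mathsf q)\eta_j|_0\le C2^{-jk}E+C2^{-j/2}\|\eta_j\|_{H^{1/2}}\le C2^{-jk}E.
$$

Since $\tilde\Delta_j\eta_j=\eta_j$ and $[\tilde\Delta_j,\operatorname{Op}(\mathsf N\mathsf q)]$ is uniformly bounded on $L^2$, part 2 follows. ∎
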